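\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[A short proof of one-dimensional symmetry]
{A short proof of one-dimensional symmetry \\ for nonlocal semilinear equations \\ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hamel, Ros-Oton, Sire and Valdinoci on the one-dimensional symmetry of monotone solutions of $\LL u=f(u)$ in $\R^2$, where $\LL$ is an integral operator with an even, compactly supported kernel. The equation for $\partial_{x_1}u/\partial_{x_2}u$ is tested once, and the result follows by completing a square. No Harnack inequality, stability inequality or regularity theory is used. Stable solutions are covered by the same argument.
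\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note concerns the equation
\begin{equation}\label{EQ}
\LL u=f(u)\quad\text{in }\R^2,
\end{equation}
where
\begin{equation}\label{OP}
\LL u(x):=\lim_{r\to0}\LL_r u(x),\qquad
\LL_r u(x):=\int_{\R^2\setminus B_r(x)}\big(u(x)-u(y)\big)K(x-y)\,dy.
\end{equation}
Here $B_r(x)$ is the open disc with center $x$ and radius $r$, and $B_r:=B_r(0)$. Our only hypothesis on the kernel is the following.
\begin{itemize}
\item[(H1)] $K$ is measurable, even and nonnegative. There are $m_0,r_0,R_0>0$ such that $K\ge m_0$ in $B_{r_0}$ and $K=0$ outside $B_{R_0}$, and
\[
\kappa:=\int_{\R^2}|\zeta|^2K(\zeta)\,d\zeta<\infty .
\]
\end{itemize}
The model cases are the bounded kernels satisfying (H1) and the truncated fractional kernels
\begin{equation}\label{frac}
m_0\chi_{B_{r_0}}(\zeta)\le|\zeta|^{2+2s}K(\zeta)\le M_0\chi_{B_{R_0}}(\zeta),\qquad 0<s<1.
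\end{equation}

A function $u$ on $\R^n$ is called one-dimensional if $u(x)=u_\star(\omega\cdot x)$ for some $u_\star:\R\to\R$ and $\omega\in\R^n$. The search for symmetry of this kind goes back to a problem of De Giorgi \cite{DG}.

\begin{conj}
For $n\le 8$, every bounded solution of $-\Delta u=u-u^3$ in $\R^n$ with $\partial_{x_n}u>0$ is one-dimensional.
\end{conj}

This was proved for $n=2$ in \cite{GG} (see also \cite{BCN}), for $n=3$ in \cite{AC}, and for $n\le8$ in \cite{S} when $u\to\pm1$ as $x_n\to\pm\infty$. It fails for $n\ge9$ by \cite{DKW}. The recent preprints \cite{CFFFS,LLW} classify stable solutions in $\R^3$, which gives the case $n=4$, and a proof for $n=8$ is announced in \cite{OAI}. For the fractional Laplacian in the plane, symmetry was obtained in \cite{CSM,SV,CS} by means of an extension problem.

Compactly supported kernels were treated by Hamel, Ros-Oton, Sire and Valdinoci \cite{HRSV}, in a paper that combines \cite{HV} and \cite{ROS}. We prove their result in the following form.

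\begin{thm}\label{MAIN}
Let $K$ satisfy {\rm(H1)} and let $f\in C^1(\R)$. Let $u\in C^1(\R^2)$ solve \eqref{EQ}, with
\[
\partial_{x_2}u>0\ \text{ in }\R^2\qquad\text{and}\qquad \partial_{x_1}u\in L^\infty(\R^2).
\]
Then $u$ is one-dimensional.
\end{thm}

This contains Theorems 1.2 and 1.3 of \cite{HRSV}; the bound on $\partial_{x_1}u$ is also assumed there, as Remark~\ref{bound} explains. The first of those theorems deals with the two model cases, for $f\in C^{1,\alpha}$. The second deals with (H1), under the additional hypotheses that $\LL$ obeys a Harnack inequality and that $u\in C^3$ if $K$ is not integrable.

Let us compare the proofs, writing $u_i:=\partial_{x_i}u$. Following \cite{BCN,GG,AC}, the authors of \cite{HRSV} show that $v:=u_1/u_2$ is constant, by testing its equation with $v\tau^2$ for a cutoff $\tau$. They bound a cross term by the Cauchy--Schwarz inequality. This produces the ratio $u_2(x)/u_2(y)$, which is controlled by the Harnack inequality. They then let the cutoff tend to $1$ twice, first to show that a weighted energy of $v$ is finite and then to show that it is zero.

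A second proof, for kernels of fractional type, is due to Fazly and Gui \cite{FG} and to Fazly and Sire \cite{FS}. It already avoids the Harnack inequality. One derives the stability inequality, applies it to $|\nabla u|\tau$, and combines the result with the linearized equations tested with $u_i\tau^2$. This gives a nonlocal Poincar\'e inequality of Sternberg--Zumbrun type, into which a logarithmic cutoff is inserted.

We use the test function of \cite{HRSV}, but keep the cutoff \emph{inside} the square. This leads at once to the exact formula
\begin{equation}\label{KEY}
\begin{split}
&\iint\big(v(x)\tau(x)-v(y)\tau(y)\big)^2u_2(x)u_2(y)K(x-y)\,dx\,dy\\
&\qquad=\iint\big(\tau(x)-\tau(y)\big)^2u_1(x)u_1(y)K(x-y)\,dx\,dy.
\end{split}
\end{equation}
There is no cross term, and $u_2$ is absent from the right-hand side. That side is at most a constant times $\int|\nabla\tau|^2$, which in the plane can be made to vanish as $\tau\to1$. Hence $v$ is constant.

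The ingredients are classical. The algebra behind \eqref{KEY} is that of the nonlocal ground state representation \cite{FrS,FLW}, applied to the solution $v$, which may change sign, and to the kernel $u_2(x)u_2(y)K(x-y)$. The way we use it is that of Pinchover's Liouville comparison principle \cite{P}; see \cite{Fi,DKP} for versions on graphs. The logarithmic cutoff is standard, and appears in this setting in \cite{FG,FS}. Our contribution is the observation that these reduce the theorem to \eqref{KEY}. No result from the papers cited is used in the proofs.

\begin{rema}\label{bound}
{\rm The bound on $u_1$ is not displayed in the statements of \cite{HRSV}. It is invoked in the proof of Lemma 2.2 there, as the assumption $v\,u_2\in L^\infty(\R^2)$, and it is explicit in \cite{HV}. It cannot be omitted. Let $K$ be any radial kernel satisfying (H1), and let $u(x):=e^{x_1+x_2}+e^{-x_1+x_2}$. Then
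\[
\LL u=\lambda u,\qquad \lambda:=\int_{\R^2}\big(1-\cosh(\sqrt2\,\zeta_1)\big)K(\zeta)\,d\zeta,
\]
and $u_2>0$, but $u_1/u_2=\tanh x_1$ is not constant. The proof in \cite{HRSV} also uses $f'(u)\in L^\infty(\R^2)$, which we do not need.}
\end{rema}

In Section~\ref{PF} we prove Theorem~\ref{MAIN} when $u$ has the regularity used in \cite{HRSV}. In Section~\ref{EXT} a routine approximation shows that $u\in C^1$ is enough for every kernel, and we extend the result to stable solutions.

\section{Proof of Theorem \ref{MAIN}}\label{PF}

Integrals with no indicated domain are over $\R^2$ or $\R^2\times\R^2$. A \emph{cutoff} is a compactly supported Lipschitz function. We call a continuous function $w$ \emph{admissible} if $\LL_rw$ converges locally uniformly as $r\to0$. Since $K$ is even,
\begin{equation}\label{second}
\LL_rw(x)=\frac12\int_{\R^2\setminus B_r}\big(2w(x)-w(x+\zeta)-w(x-\zeta)\big)K(\zeta)\,d\zeta .
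\end{equation}
So $w$ is admissible if $K$ is integrable, if $w\in C^2$, or if \eqref{frac} holds and $w\in C^\beta_{\rm loc}$ with $\beta>2s$. In this section we suppose that $u_1$ and $u_2$ are admissible. This covers the regularity that \cite{HRSV} assumes or, in case \eqref{frac}, takes from regularity theory.

We begin with the algebraic step.

\begin{lem}\label{ALG}
Let $w$ and $\varphi$ be admissible, with $\varphi>0$, and set $v:=w/\varphi$. For every cutoff $\tau$,
\begin{equation}\label{ID}
\begin{split}
&\iint\big(v(x)\tau(x)-v(y)\tau(y)\big)^2\varphi(x)\varphi(y)K(x-y)\,dx\,dy\\
&\quad=\iint\big(\tau(x)-\tau(y)\big)^2w(x)w(y)K(x-y)\,dx\,dy
+2\int(\varphi\,\LL w-w\,\LL\varphi)\,v\tau^2\,dx.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $K_r:=K\chi_{\R^2\setminus B_r}$, which is even, integrable and compactly supported. By \eqref{OP},
\[
(\varphi\,\LL_r w-w\,\LL_r\varphi)(x)=\int\big(v(x)-v(y)\big)\varphi(x)\varphi(y)K_r(x-y)\,dy .
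\]
Multiply by $2v(x)\tau^2(x)$, integrate, and symmetrize in $x$ and $y$. The right-hand side becomes
\[
\iint\big(v(x)-v(y)\big)\big(v(x)\tau^2(x)-v(y)\tau^2(y)\big)\varphi(x)\varphi(y)K_r(x-y)\,dx\,dy .
\]
Now apply
\[
(a-b)(ap^2-bq^2)=(ap-bq)^2-ab\,(p-q)^2
\]
with $a=v(x)$, $b=v(y)$, $p=\tau(x)$, $q=\tau(y)$. Since $v\varphi=w$, this gives \eqref{ID} for $K_r$ and $\LL_r$. As $r\to0$, the three terms converge by monotone convergence, by dominated convergence (as $\kappa<\infty$), and by admissibility, respectively.
\end{proof}

The Liouville property follows. This is where the dimension matters.

\begin{lem}\label{LIO}
In the setting of Lemma~\ref{ALG}, suppose that $w$ is bounded and that $\varphi\,\LL w=w\,\LL\varphi$. Then $v$ is constant.
\end{lem}

\begin{proof}
The last term in \eqref{ID} vanishes, and $\|\tau(\cdot+\zeta)-\tau\|_{L^2}\le|\zeta|\,\|\nabla\tau\|_{L^2}$. Therefore
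\begin{equation}\label{EST}
\iint\big(v(x)\tau(x)-v(y)\tau(y)\big)^2\varphi(x)\varphi(y)K(x-y)\,dx\,dy
\le\kappa\,\|w\|_{L^\infty}^2\int|\nabla\tau|^2\,dx .
\end{equation}
For $R>1$, take $\tau$ equal to $1$ in $B_1$, to $1-\log|x|/\log R$ in $B_R\setminus B_1$, and to $0$ elsewhere. Then $\int|\nabla\tau|^2=2\pi/\log R$, and $\tau\to1$ pointwise as $R\to\infty$. By Fatou's lemma,
\[
\iint\big(v(x)-v(y)\big)^2\varphi(x)\varphi(y)K(x-y)\,dx\,dy=0 .
\]
Since $v$ is continuous and $K>0$ in $B_{r_0}$, we have $v(x)=v(y)$ whenever $|x-y|<r_0$. Hence $v$ is constant.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{MAIN} for admissible $u_1,u_2$]
As $r\to0$, we have $\LL_ru\to f(u)$ pointwise and $\partial_{x_i}\LL_ru=\LL_ru_i\to\LL u_i$ locally uniformly. Thus $\LL u_i=f'(u)u_i$, and so $u_2\,\LL u_1=u_1\,\LL u_2$. Lemma~\ref{LIO}, with $w=u_1$ and $\varphi=u_2$, gives $u_1=au_2$ for some $a\in\R$. Then $u$ is constant in the direction $(1,-a)$, that is, $u(x)=u(0,ax_1+x_2)$.
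\end{proof}

\section{Stable solutions and extension to $C^1$ solutions}\label{EXT}

Nothing in Lemma~\ref{LIO} requires $\varphi$ to be a derivative of $u$. Accordingly, we also obtain the symmetry of stable solutions, which is Theorem 3.1 in \cite{HRSV}.

\begin{thm}\label{STAB}
Let $K$ satisfy {\rm(H1)}, let $f\in C^1(\R)$, and let $u\in C^1(\R^2)$ be a solution of \eqref{EQ} with bounded gradient. Suppose that $\LL\varphi=f'(u)\varphi$ in $\R^2$ for some continuous $\varphi>0$. Then $u$ is one-dimensional.
\end{thm}

We prove this together with the general case of Theorem~\ref{MAIN}. For continuous $h$ and $g$, we say that $\LL h=g$ \emph{weakly} if
\[
\int h\,\LL\psi\,dx=\int g\,\psi\,dx\qquad\text{for all }\psi\in C_0^\infty(\R^2).
\]
This makes sense because $\LL\psi\in C_0^\infty(\R^2)$. In both theorems the equations may be understood either weakly or pointwise. Since the constant in \eqref{EST} involves only $\kappa$ and $\|w\|_{L^\infty}$, that estimate survives mollification.

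\begin{prop}\label{LIOW}
Let $c$, $w$ and $\varphi$ be continuous in $\R^2$, with $w$ bounded and $\varphi>0$. If $\LL w=cw$ and $\LL\varphi=c\varphi$ weakly, then $w/\varphi$ is constant.
\end{prop}

\begin{proof}
Let $\rho_\varepsilon$ be a standard mollifier. The functions $w_\varepsilon:=w*\rho_\varepsilon$ and $\varphi_\varepsilon:=\varphi*\rho_\varepsilon$ are smooth, with $|w_\varepsilon|\le\|w\|_{L^\infty}$ and $\varphi_\varepsilon>0$. Testing with $\rho_\varepsilon(x-\cdot)$ gives
\[
\LL w_\varepsilon=(cw)*\rho_\varepsilon,\qquad \LL\varphi_\varepsilon=(c\varphi)*\rho_\varepsilon .
\]
Hence $\varphi_\varepsilon\,\LL w_\varepsilon-w_\varepsilon\,\LL\varphi_\varepsilon\to0$ and $w_\varepsilon/\varphi_\varepsilon\to v:=w/\varphi$, locally uniformly as $\varepsilon\to0$. Write \eqref{ID} for $w_\varepsilon$, $\varphi_\varepsilon$ and a fixed cutoff $\tau$. The first term on the right is bounded by the right-hand side of \eqref{EST}, and the second tends to $0$. Fatou's lemma then gives \eqref{EST} for $v$ and $\varphi$, and we conclude as in Lemma~\ref{LIO}.
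\end{proof}

It remains to check that pointwise solutions are weak solutions. For admissible functions this is immediate. For completeness we prove it in general, using the usual sup-convolution of viscosity theory (see for instance \cite{CaS}).

\begin{lem}\label{PV}
Let $h$ and $g$ be continuous in $\R^2$. If $\LL_rh(x)\to g(x)$ as $r\to0$ for every $x$, then $\LL h=g$ weakly.
\end{lem}

\begin{proof}
Let $0\le\psi\in C_0^\infty(B_R)$. It suffices to show that $\int h\,\LL\psi\le\int g\psi$, because $-h,-g$ satisfy the same hypothesis and every test function is a difference of two nonnegative ones. We use the hypothesis only in $B_{R+1}$. So, after modifying $h$ outside $B_{R+R_0+1}$, we may suppose that $h$ has compact support. Set
\[
h^\varepsilon(x):=\max_{z\in\R^2}\Big(h(x+z)-\frac{|z|^2}{\varepsilon}\Big).
\]
A maximizer $z$ satisfies $|z|^2\le2\varepsilon\|h\|_{L^\infty}$, so $h^\varepsilon\to h$ uniformly as $\varepsilon\to0$. Fix $x\in B_R$ and a maximizer $z$. Using $z$, and then $z\mp\zeta$, as competitors for $h^\varepsilon(x\pm\zeta)$, we find
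\[
2h^\varepsilon(x)-h^\varepsilon(x+\zeta)-h^\varepsilon(x-\zeta)
\le\min\Big\{2h(x+z)-h(x+z+\zeta)-h(x+z-\zeta),\ \frac{2|\zeta|^2}{\varepsilon}\Big\}.
\]
By \eqref{second}, $\LL_rh^\varepsilon(x)\le\min\{\LL_rh(x+z),\kappa/\varepsilon\}$. Hence, for small $\varepsilon$,
\[
\limsup_{r\to0}\LL_rh^\varepsilon(x)\le g(x+z)\le g(x)+\sigma_\varepsilon,
\]
where $\sigma_\varepsilon$ is independent of $x\in B_R$ and tends to $0$ with $\varepsilon$. The upper bound $\kappa/\varepsilon$ allows us to apply Fatou's lemma:
\[
\int h^\varepsilon\,\LL\psi\,dx=\lim_{r\to0}\int\psi\,\LL_rh^\varepsilon\,dx\le\int(g+\sigma_\varepsilon)\,\psi\,dx .
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{MAIN} and~\ref{STAB}]
By Lemma~\ref{PV}, the equations hold weakly. Testing \eqref{EQ} with $\partial_{x_i}\psi$ and integrating by parts shows that $\LL u_i=f'(u)u_i$ weakly. We apply Proposition~\ref{LIOW} with $c=f'(u)$. For Theorem~\ref{MAIN}, the choice $w=u_1$, $\varphi=u_2$ gives $u_1=au_2$. For Theorem~\ref{STAB}, the choices $w=u_1$ and $w=u_2$ give $\nabla u=\varphi\,(a_1,a_2)$ with constants $a_1,a_2$. In both cases a directional derivative of $u$ vanishes identically, so $u$ is one-dimensional.
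\end{proof}

\end{document}
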